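\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\m}[1]{\mathbf{m}_{#1}}
\newcommand{\dd}[1]{\mathbf{d}_{#1}}
\newcommand{\ud}[1]{\tilde{\mathbf{d}}_{#1}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\map}{\boldsymbol{\tau_2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Img}{\operatorname{Im}}

\title{An elementary analysis of the image of the TDOA map\\
in planar localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

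\begin{document}
\maketitle

\begin{abstract}
We consider the localization of a source in the plane from the time
differences of arrival (TDOAs) at three receivers. Compagnoni, Notari,
Antonacci and Sarti determined which measurements come from a source, and
from how many. Their proof uses exterior algebra on Minkowski space and the
topology of a real cubic curve. We prove the same theorem, boundary cases
included, using only vectors in the plane and one quadratic equation. The
main idea is to let the measurement choose the reference receiver. The sign
that decides whether a source exists is then the sign of a sum of two terms
that cannot cancel. A short computation also settles the case of collinear
receivers.
\end{abstract}

\section{Introduction}

Finding a source from the Time Differences Of Arrival (TDOAs) of its signal
at synchronized receivers is a basic task in acoustics and in navigation. In
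the plane it requires at least three receivers. Each of the two independent
TDOAs confines the source to a branch of a hyperbola, and the two branches
may meet once, twice or not at all. One would like to read off from the
measurements which of these happens.

Closed-form solutions go back to Schmidt \cite{Schmidt} and Bancroft
\cite{Bancroft}. Existence and uniqueness in the GPS setting were discussed
in \cite{AbelChaffee}, and the link with the problem of Apollonius in
\cite{Hoshen}. Spencer \cite{Spencer} explored the plane of measurements
numerically. The full answer for three receivers is due to Compagnoni,
Notari, Antonacci and Sarti \cite[Theorem 6.16]{CNAS}. If the receivers are
not collinear, the triangle inequalities confine the measurements to a
hexagon, in which an ellipse is inscribed. There is one source inside the
ellipse. Of the six corners left between the ellipse and the hexagon, three
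give two sources and three give none. The theorem also decides every point
of the boundaries. To tell the corners apart, its proof studies the cubic
curve on which a coefficient of a quadratic equation vanishes, and locates
the ovals of this curve through the theorems of B\'ezout and Harnack.

Later work by the same group gives the equation of the bifurcation curve
\cite{CN}, compares the model with the range-based one \cite{Range}, and
develops its statistics \cite{Stat}. In \cite{Stat} the three feasible
corners are singled out by chords of the ellipse, the theorem itself being
quoted from \cite{CNAS}. In arbitrary dimension, Boutin and Kemper
\cite{BK} assume that a source exists and characterize its uniqueness by a
quadric through the receivers, which puts a criterion of Schmidt on a firm
basis. In \cite{BK2} they describe the solutions for given data by a pair of
dual quadrics. Eppstein \cite{Eppstein} derives the bound of two sources
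from a lemma on tangent spheres. As far as we know, the proof in \cite{CNAS}
is the only one in the literature of the complete planar statement.

In this manuscript we give a short proof that does not use any of these
results. We encode the measurement by a vector $\w$ that does not depend on
the choice of the reference receiver $\m0$. If
$\w=\alpha(\m1-\m0)+\beta(\m2-\m0)$, the cubic of \cite{CNAS} is a positive
multiple of
\[
\alpha q_1+\beta q_2 ,
\]
where $q_1,q_2\ge0$ are two of the triangle inequalities. For every $\w$ the
receivers can be labelled so that $\alpha$ and $\beta$ are both positive or
both non-positive. The sign is then evident, and nothing needs to be known
about the cubic curve.

This choice of the reference is the contribution of the paper. The other
tools are known. Squaring and subtracting the range equations is the usual
first step \cite{Schmidt,Bancroft,CNAS}. The vector $\w$ is the vector
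$\mathbf u$ of \cite{BK}, whose length is the eccentricity of the conic
through the receivers with a focus at the source. Taking the reciprocal of a
range as the unknown is a form of the inversion method for the problem of
Apollonius (see, for example, \cite{EK}). The discriminant is a product of
three factors which appears in \cite[Section 7]{CNAS} for collinear
receivers, and expressions of this kind are familiar in relativistic
positioning \cite{Coll}.

Section \ref{sec:model} sets up the model. Section \ref{sec:slow} introduces
$\w$ and describes the corners of the hexagon. Section \ref{sec:general}
proves the main theorem, and Section \ref{sec:collinear} treats collinear
receivers. Section \ref{sec:concl} compares the argument with the original
one.

\section{From the measurements to the TDOA map}\label{sec:model}

We follow the notation of \cite{CNAS}. The receivers are distinct points
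$\m0,\m1,\m2\in\RR^2$ and the propagation speed is $1$. We write
$d_i(\x)=\|\x-\m i\|$ and, for $i\ne j$,
\[
\dd{ji}=\m j-\m i,\qquad d_{ji}=\|\dd{ji}\|,\qquad \ud{ji}=\dd{ji}/d_{ji}.
\]
The reference receiver $\m0$ is always taken as the origin. The closure of a
set $U$ is $\bar U$ and its interior is $\mathring U$.

\begin{definition}
The TDOA map is $\map(\x)=(d_1(\x)-d_0(\x),\,d_2(\x)-d_0(\x))$. A
\emph{source} for $\bt=(\tau_1,\tau_2)$ is a point of $\map^{-1}(\bt)$. We
set $R^i=\map(\m i)$,
\[
q_1=d_{10}^2-\tau_1^2,\qquad q_2=d_{20}^2-\tau_2^2,\qquad
q_{21}=d_{21}^2-(\tau_2-\tau_1)^2,
\]
and $P_2=\{\bt\mid q_1,q_2,q_{21}\ge0\}$.
\end{definition}

The triangle inequality gives $\Img(\map)\subseteq P_2$. The interior of the
polygon $P_2$ is the set where $q_1,q_2,q_{21}$ are all positive.

\begin{lemma}\label{lem:square}
Every source $\x$ for $\bt$ satisfies
\begin{equation}\label{eq:lin}
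2\ip{\x}{\dd{i0}}+2\|\x\|\tau_i=q_i,\qquad i=1,2.
\end{equation}
If $\tau_i>-d_{i0}$ for $i=1,2$, then every solution of \eqref{eq:lin} is a
source.
\end{lemma}

\begin{proof}
Equation \eqref{eq:lin} is the expansion of $d_i(\x)^2=(\|\x\|+\tau_i)^2$,
so it says that $d_i(\x)=\pm(\|\x\|+\tau_i)$. The plus sign is the
definition of a source. The minus sign gives
$-\tau_i=\|\x\|+d_i(\x)\ge d_{i0}$.
\end{proof}

Until Section \ref{sec:collinear} we assume that the receivers are not
collinear, so that $W=\det(\dd{10},\dd{20})\neq0$. The theorem of
\cite{CNAS} is phrased in terms of the following objects.

\begin{definition}
Let
\[
a(\bt)=\|\tau_2\dd{10}-\tau_1\dd{20}\|^2-W^2,\qquad
b(\bt)=\frac{\ip{\tau_2\dd{10}-\tau_1\dd{20}}{q_2\dd{10}-q_1\dd{20}}}{2|W|}.
\]
We set $E^-=\{a<0\}$, $E^+=\{a>0\}$ and $C^+=\{b>0\}$. For
$\{i,j,k\}=\{0,1,2\}$ with $k<j$, we set
$T_i^\pm=\pm(\ip{\dd{10}}{\ud{jk}},\ip{\dd{20}}{\ud{jk}})$. The set of these
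six points is $\mathcal T$.
\end{definition}

\section{The plane of slowness vectors}\label{sec:slow}

\begin{definition}
The \emph{slowness vector} of $\bt$ is the unique $\w\in\RR^2$ such that
$\ip{\w}{\dd{i0}}=\tau_i$ for $i=1,2$.
\end{definition}

Physically, $\w$ describes the plane wave, of arbitrary speed, that would
produce the same TDOAs. The map $\bt\mapsto\w$ is a linear isomorphism, and
we identify $\bt$ with $\w$. A point $\x$ is a source for $\w$ exactly when
\[
d_j(\x)-d_i(\x)=\ip{\w}{\dd{ji}}\qquad\text{for all } i\ne j,
\]
and we have
\[
P_2=\{\w\mid\ip{\w}{\ud{ji}}\le1\text{ for all }i\neq j\},\qquad
\mathcal T=\{\ud{ji}\mid i\neq j\}.
\]
None of these descriptions depends on the labelling of the receivers. They
show that $P_2$ is the hexagon circumscribed about the unit circle at the
points of $\mathcal T$ (see Figure \ref{fig}).

\begin{definition}
For $\{i,j,k\}=\{0,1,2\}$, let
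$K_i=\{\alpha\dd{ji}+\beta\dd{ki}\mid\alpha,\beta>0\}$ be the open sector of
the vectors that point from $\m i$ into the triangle of the receivers. We
set
\[
U_i=\{\w\in K_i\cap\mathring P_2\mid\|\w\|>1\},\qquad
V_i=\{\w\in K_i\cap P_2\mid\|\w\|\ge1\}.
\]
\end{definition}

\begin{lemma}\label{lem:sectors}
The sectors $K_0,K_1,K_2$ are pairwise disjoint and do not meet
$\mathcal T$. The complement of their union is
$(-\bar K_0)\cup(-\bar K_1)\cup(-\bar K_2)$.
\end{lemma}

\begin{proof}
Each vector can be written uniquely as $\w=\sum\mu_i\m i$ with
$\sum\mu_i=0$, and then $\w=\mu_j\dd{ji}+\mu_k\dd{ki}$ for each $i$. Thus
$\w\in K_i$ means $\mu_j,\mu_k>0$, which forces $\mu_i<0$, while
$\w\in-\bar K_i$ means $\mu_j,\mu_k\le0$. Among three numbers, either two
are positive or two are non-positive, and not both. Finally, for
$\w\in\mathcal T$ one of the three numbers is zero.
\end{proof}

\begin{lemma}\label{lem:corners}
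The set $U_i$ is open and connected, $\bar U_i\setminus\mathcal T=V_i$, and
$R^i\in V_i$.
\end{lemma}

\begin{proof}
In the direction of a unit vector $\ee$, the boundary of $P_2$ lies at
distance $h(\ee)=1/\max_{\mathbf u\in\mathcal T}\ip{\ee}{\mathbf u}$ from
the origin. The function $h$ is continuous, equal to $1$ on $\mathcal T$,
and greater than $1$ elsewhere. The unit vectors of $K_i$ form an open arc
$A$ that misses $\mathcal T$ and has endpoints $\ud{ji},\ud{ki}$. Hence
$U_i=\{\rho\ee\mid\ee\in A,\ 1<\rho<h(\ee)\}$ is open and connected, and
\[
\bar U_i=\{\rho\ee\mid\ee\in\bar A,\ 1\le\rho\le h(\ee)\}
=V_i\cup\{\ud{ji},\ud{ki}\}.
\]
The point $R^i\in P_2$ has scalar product $1$ with both $\ud{ji}$ and
$\ud{ki}$. So it has norm at least $1$ and is a positive multiple of
$\ud{ji}+\ud{ki}\in K_i$.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=2.2]
\fill[black!10] (0,0) circle (1);
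\fill[black!50] (0:1) arc (0:45:1) -- (1,0.4142) -- cycle;
\fill[black!50] (90:1) arc (90:180:1) -- (-1,1) -- cycle;
\fill[black!50] (225:1) arc (225:270:1) -- (-0.4142,-1) -- cycle;
\draw (0,0) circle (1);
\draw (1,0.4142)--(0.4142,1)--(-1,1)--(-1,-0.4142)--(-0.4142,-1)--(1,-1)--cycle;
\draw[dashed] (0:1.3)--(180:1.3) (45:1.3)--(225:1.3) (90:1.3)--(270:1.3);
\foreach \ang in {0,45,90,180,225,270} \draw[fill=white] (\ang:1) circle (0.025);
\fill (1,0.4142) circle (0.025) node[right] {$R^0$};
\fill (-1,1) circle (0.025) node[left] {$R^1$};
\fill (-0.4142,-1) circle (0.025) node[below] {$R^2$};
\node at (22:0.7) {$K_0$};   \node at (202:0.7) {$-K_0$};
\node at (135:0.6) {$K_1$};  \node at (315:0.6) {$-K_1$};
\node at (247:0.7) {$K_2$};  \node at (68:0.72) {$-K_2$};
\end{tikzpicture}
\caption{The plane of the vectors $\w$ for $\m0=(0,0)$, $\m1=(2,0)$,
$\m2=(2,2)$. The dashed lines are parallel to the sides of the triangle, and
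the white dots form $\mathcal T$. There is one source in the open disc, two
in the dark corners $U_i$, and none in the white corners.}
\label{fig}
\end{figure}

\section{The localization problem for non-collinear receivers}
\label{sec:general}

We first reduce the problem to a quadratic equation and compute its
coefficients. These two steps are routine, and their proofs are placed in
Subsection \ref{sub:proofs}. The main argument is in Subsection
\ref{sub:image}.

\subsection{A ray and a circle}

Let $\p$ be the unique vector such that $2\ip{\p}{\dd{i0}}=q_i$ for $i=1,2$.
Unlike $\w$, it depends on the reference receiver. System \eqref{eq:lin}
becomes the single vector equation
\begin{equation}\label{eq:vec}
\x+\|\x\|\,\w=\p .
\end{equation}
For $\p\ne\mathbf0$, its solutions correspond to the points where the ray
$\{t\p\mid t>0\}$ meets the circle of radius $1$ centred at $\w$.

\begin{lemma}\label{lem:ray}
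If $\p\neq\mathbf0$, then $t\mapsto\p-\w/t$ is a bijection from the positive
roots of
\begin{equation}\label{eq:quad}
\|\p\|^2t^2-2\ip{\p}{\w}\,t+\|\w\|^2-1=0
\end{equation}
to the solutions of \eqref{eq:vec}. If $\p=\mathbf0$, then $\|\w\|>1$ and
the only solution of \eqref{eq:vec} is $\x=\m0$.
\end{lemma}

\subsection{The coefficients}

Let $\Delta=\ip{\p}{\w}^2-\|\p\|^2(\|\w\|^2-1)$ be the reduced discriminant
of \eqref{eq:quad}.

\begin{lemma}\label{lem:coeff}
We have
\[
a=W^2(\|\w\|^2-1),\qquad b=|W|\,\ip{\p}{\w},\qquad
4W^2\Delta=q_1q_2q_{21}.
\]
\end{lemma}

In particular $E^-$ is the open unit disc. Moreover, $\Delta$ is positive on
$\mathring P_2$ and zero on $\partial P_2$.

\subsection{The image of the TDOA map}\label{sub:image}

\begin{proposition}\label{prop:count}
There are two sources for $\w\in U_i$, one source for $\|\w\|<1$ and for
$\w\in V_i\setminus U_i$, and no source for any other $\w$.
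\end{proposition}

\begin{proof}
We may assume $\w\in P_2$, so that $q_1,q_2,\Delta\ge0$. The statement does
not depend on the labelling of the receivers. By Lemma \ref{lem:sectors}, we
can therefore label them so that $\w\in K_0$ or $\w\in-\bar K_0$. Writing
$\w=\alpha\dd{10}+\beta\dd{20}$, the definition of $\p$ gives
\begin{equation}\label{eq:key}
2\ip{\p}{\w}=\alpha q_1+\beta q_2 .
\end{equation}
We now apply Lemmas \ref{lem:square} and \ref{lem:ray}.

\medskip\noindent\textbf{Case (i):} $\|\w\|<1$.
Here $|\tau_i|<d_{i0}$ and $\p\ne\mathbf0$. Equation \eqref{eq:quad} has a
negative constant term, hence exactly one positive root. There is one
source.

\medskip\noindent\textbf{Case (ii):} $\|\w\|\ge1$ and $\alpha,\beta\le0$.
By Lemma \ref{lem:sectors}, $\w$ lies in no $V_i$. If $\p\neq\mathbf0$, then
$\ip{\p}{\w}\le0$ by \eqref{eq:key}, and the left side of \eqref{eq:quad} is
positive for all $t>0$. If $\p=\mathbf0$, the only candidate is $\m0$, whose
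image $R^0\in K_0$ is different from $\w$. There is no source.

\medskip\noindent\textbf{Case (iii):} $\|\w\|\ge1$ and $\alpha,\beta>0$,
that is, $\w\in V_0$. We have
\[
\frac{\tau_1}{d_{10}}+\frac{\tau_2}{d_{20}}=\ip{\w}{\ud{10}+\ud{20}}
=(\alpha d_{10}+\beta d_{20})\bigl(1+\ip{\ud{10}}{\ud{20}}\bigr)>0 .
\]
Both fractions are at most $1$, so both exceed $-1$, and every solution of
\eqref{eq:vec} is a source. If $\p=\mathbf0$, there is one source, and
$\w\notin U_0$ because $q_1=0$. If $\p\ne\mathbf0$, then $q_1,q_2$ are not
both zero and $\ip{\p}{\w}>0$ by \eqref{eq:key}. The roots of
\eqref{eq:quad} are then real, with positive sum and non-negative product,
so at least one is positive. They are distinct and both positive exactly
when $\Delta>0$ and $\|\w\|>1$, that is, when $\w\in U_0$.
\end{proof}

We can now state the theorem of \cite{CNAS}, together with the description
of the sets $U_i$ that is used there as their definition.

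\begin{theorem}[{\cite[Definition 6.15 and Theorem 6.16]{CNAS}}]
\label{th:main}
Let the receivers be non-collinear. The set $\mathring P_2\cap E^+\cap C^+$
has exactly three connected components. They are $U_0,U_1,U_2$, and
$R^i\in\bar U_i$. Moreover,
\[
\Img(\map)=\bigl(E^-\cup\bar U_0\cup\bar U_1\cup\bar U_2\bigr)
\setminus\{T_0^\pm,T_1^\pm,T_2^\pm\},
\]
and
\[
|\map^{-1}(\bt)|=\begin{cases}
2&\text{if }\bt\in U_0\cup U_1\cup U_2,\\
1&\text{if }\bt\in\Img(\map)\setminus(U_0\cup U_1\cup U_2).
\end{cases}
\]
\end{theorem}

\begin{proof}
The two formulas restate Proposition \ref{prop:count}, since
$V_i=\bar U_i\setminus\mathcal T$ and $E^-$ is the open unit disc.

For the first claim, keep the original labelling and let
$\bt\in\mathring P_2\cap E^+$. Then $|\tau_i|<d_{i0}$, $\p\neq\mathbf0$, and
\eqref{eq:quad} has two distinct real roots with positive product. So $\bt$
has two sources exactly when $\ip{\p}{\w}>0$, that is, when $b(\bt)>0$.
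Comparing with Proposition \ref{prop:count}, we get
\[
\mathring P_2\cap E^+\cap C^+=U_0\cup U_1\cup U_2 .
\]
By Lemmas \ref{lem:sectors} and \ref{lem:corners}, the sets on the right are
disjoint, open and connected, with $R^i\in\bar U_i$. They are therefore the
three components.
\end{proof}

\begin{remark}
Write $\w=\sum\mu_i\m i$ with $\sum\mu_i=0$. A measurement in
$P_2\setminus E^-$ comes from a source if, and only if,
$\mu_0\mu_1\mu_2<0$. For the purpose of deciding feasibility, the cubic
curve can thus be replaced by three lines through the origin. The same three
linear forms occur in \cite[proof of Theorem 6.19]{CNAS}, as the factors of
$b$ along the ellipse $a=0$.
\end{remark}

\subsection{The position of the sources}

The proof also locates the sources, for any choice of the reference. Let
$\bt\in\Img(\map)$ be different from $R^0$. Then $\p\ne\mathbf0$ by Lemma
\ref{lem:ray}, and the roots of \eqref{eq:quad} are
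\[
t_\pm=\frac1{\|\p\|^2}\left(\ip{\p}{\w}\pm
\frac{\sqrt{q_1q_2q_{21}}}{2|W|}\right).
\]
The sources are the points $\p-\w/t_\pm$ with $t_\pm>0$. On $\mathring P_2$
this follows from Lemmas \ref{lem:square} and \ref{lem:ray}. On
$\partial P_2$ the two roots coincide, so they give the source that we
assumed to exist. Since $1/t_\pm$ is the distance of the source from $\m0$,
one source escapes to infinity when $\bt\in U_i$ tends to a point of the
unit circle outside $\mathcal T$.

\subsection{Proofs of the lemmas}\label{sub:proofs}

\begin{proof}[Proof of Lemma \ref{lem:ray}]
Equation \eqref{eq:quad} reads $\|t\p-\w\|=1$. Let $\p\neq\mathbf0$. A
solution $\x$ of \eqref{eq:vec} is non-zero, and for $t=1/\|\x\|$ the vector
$t\p-\w=t\x$ has norm $1$. Conversely, if $t>0$ is a root, then
$\x=\p-\w/t$ has norm $1/t$ and so solves \eqref{eq:vec}. The two
constructions are inverse to each other.

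Let $\p=\mathbf0$. Then $q_1=q_2=0$, that is,
$|\ip{\w}{\ud{10}}|=|\ip{\w}{\ud{20}}|=1$. As $\w$ cannot be parallel to
both unit vectors, $\|\w\|>1$. Now \eqref{eq:vec} gives
$\|\x\|=\|\x\|\,\|\w\|$, so its only solution is the origin $\m0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coeff}]
For $\y=(y_1,y_2)$ let $\y^\perp=(y_2,-y_1)$. Then
$\ip{\y}{\dd{20}}\dd{10}-\ip{\y}{\dd{10}}\dd{20}=W\y^\perp$, because both
sides are bilinear and alternating in $\dd{10},\dd{20}$ and they agree on
the standard basis. Taking $\y=\w$ and $\y=2\p$, we obtain
\[
\tau_2\dd{10}-\tau_1\dd{20}=W\w^\perp,\qquad
q_2\dd{10}-q_1\dd{20}=2W\p^\perp ,
\]
which gives the formulas for $a$ and $b$.

Consider the quadratic form $Q(\y)=\|\y\|^2-\ip{\w}{\y}^2$, and let $B$ be
the value of its bilinear form on $\dd{10},\dd{20}$. We have
$Q(\dd{i0})=q_i$ and $q_{21}=Q(\dd{20}-\dd{10})=q_1+q_2-2B$. The identity
$\ip{\w}{\p}^2+\ip{\w}{\p^\perp}^2=\|\w\|^2\|\p\|^2$ shows that
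$\Delta=Q(\p^\perp)$. Therefore
\[
4W^2\Delta=Q(q_2\dd{10}-q_1\dd{20})=q_1q_2(q_2+q_1-2B)=q_1q_2q_{21}.
\qedhere
\]
\end{proof}

\section{The localization problem for collinear receivers}
\label{sec:collinear}

For aligned receivers the slowness vector is not defined, but Lemma
\ref{lem:square} still applies and it is all we need.

\begin{theorem}[{\cite[Theorem 7.5]{CNAS}}]\label{th:collinear}
Let $\m i$ lie on the segment between $\m j$ and $\m k$, and let $T$ be the
closed triangle with vertices $R^0,R^1,R^2$. Then $\Img(\map)$ is $T$ with
the open side $R^jR^k$ removed. There are infinitely many sources for $R^j$
and $R^k$, two for each point of $\mathring T$, and one for every other
point of the image.
\end{theorem}

\begin{proof}
Relabelling the receivers changes $\bt$ by a linear isomorphism, so we may
take $\m0=(0,0)$, $\m1=(d_{10},0)$ and $\m2=(-d_{20},0)$. Put
$\sigma_h=\tau_h/d_{h0}$ for $h=1,2$, and $s=\sigma_1+\sigma_2$. In these
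coordinates $R^0=(1,1)$, $R^1=(-1,1)$, $R^2=(1,-1)$ and
$T=\{\sigma_1\le1,\ \sigma_2\le1,\ s\ge0\}$. We may assume $|\sigma_h|\le1$.
With $\x=(x,y)$ and $r=\|\x\|$, system \eqref{eq:lin} is
\[
2(r\sigma_1+x)=d_{10}(1-\sigma_1^2),\qquad
2(r\sigma_2-x)=d_{20}(1-\sigma_2^2).
\]
Adding the equations, we get
\begin{equation}\label{eq:sum}
2rs=d_{10}(1-\sigma_1^2)+d_{20}(1-\sigma_2^2).
\end{equation}

Suppose that $s\le0$ and that a source exists. Then both sides of
\eqref{eq:sum} vanish, and $r\neq0$ because $s=2$ at $R^0$. Hence $s=0$ and
$\bt$ is $R^1$ or $R^2$. These are the images of all the points of the
$x$-axis beyond $\m1$ and beyond $\m2$, respectively.

Suppose that $s>0$. Then $\sigma_1,\sigma_2>-1$, so every solution of
\eqref{eq:lin} is a source. The two equations determine $r\ge0$ and $x$, and
the sources are the points $(x,y)$ with $y^2=(r-x)(r+x)$. Substitution gives
\begin{align*}
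2s(r-x)&=(1+\sigma_1)(1-\sigma_2)
\bigl[d_{10}(1-\sigma_1)+d_{20}(1+\sigma_2)\bigr],\\
2s(r+x)&=(1+\sigma_2)(1-\sigma_1)
\bigl[d_{20}(1-\sigma_2)+d_{10}(1+\sigma_1)\bigr].
\end{align*}
The square brackets are positive. So there are two sources if
$\sigma_1,\sigma_2<1$, and one if $\sigma_1=1$ or $\sigma_2=1$.
\end{proof}

\begin{remark}
The complete TDOA map of \cite{CNAS}, which records all three differences,
is $\map$ followed by the linear injection
$(\tau_1,\tau_2)\mapsto(\tau_1,\tau_2,\tau_2-\tau_1)$. Theorems
\ref{th:main} and \ref{th:collinear} therefore describe its image and its
fibres too.
\end{remark}

\section{Conclusions}\label{sec:concl}

We have determined the image of the TDOA map and the cardinality of its
fibres for every placement of three distinct receivers. The argument is
shorter than that of \cite{CNAS} in three places.
\begin{enumerate}
\item There, the sign of $b$ is found from the intersections of the cubic
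with the ellipse and the hexagon, from a study of when the cubic is
reducible, and from the position of its ovals. Here it is read off
from \eqref{eq:key}.
\item There, the zeros of the discriminant are located through the Jacobian
of $\map$ and the tangency of a line to a cone in Minkowski space. Here they
come from one evaluation of the quadratic form $Q$.
\item With the reciprocal of the range as the unknown, the quadratic
equation keeps its degree on the ellipse. The ellipse and the points
$T_i^\pm$ then need no separate treatment.
\end{enumerate}
The further results of \cite{CNAS} on the cubic itself and on the quintic
bifurcation curve are not needed for the theorem, and we have not reproved
them.

Equation \eqref{eq:vec} and the analogue of \eqref{eq:key} hold for $n+1$
affinely independent receivers in $\RR^n$. For $n\ge3$, however, the sectors
at the vertices of a simplex and their opposites no longer cover all
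directions, so an extension of the method would need an additional idea.

\end{document}
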